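# Second-order quantization and the resonant case of the $N$-Laplacian mean field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N\ge3$ we sharpen the quantization theorem of Esposito and Morlando. We find the second term in the expansion of the total mass, locate the blow-up points, and construct solutions with several bubbles. We deduce compactness, a degree formula and existence results at the resonant parameters.

## 1. Introduction

Let $N\ge3$ and let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. Put
$$q=\tfrac N{N-1}\in(1,2),\qquad a=Nq=N+q,\qquad \sigma=|\mathbb S^{N-1}|,\qquad c_N=\sigma a^{N-1}.$$
For a positive weight $V\in C^2(\overline\Omega)$ and $\lambda\ge0$ we study
$$-\Delta_Nu=\lambda\frac{Ve^u}{\int_\Omega Ve^u}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
With $\rho=\lambda/\int_\Omega Ve^u$ this reads
$$-\Delta_Nu=\rho Ve^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{2}$$

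### Known results

**Theorem A** (Esposito–Morlando [EM]). *Let $v_k\in C^{1,\alpha}(\overline\Omega)$ solve $-\Delta_Nv_k=V_ke^{v_k}$, where $V_k\in C^1$ and*
$$C_0^{-1}\le V_k\le C_0,\quad |\nabla V_k|\le C_0,\quad \int_\Omega e^{v_k}\le C_0,\quad \operatorname{osc}_{\partial\Omega}v_k\le C_0.$$
*Along a subsequence one of the following holds:*

*(i) $v_k$ is locally bounded;*

*(ii) $v_k\to-\infty$ locally uniformly;*

*(iii) there is a finite nonempty $S\subset\Omega$ such that $v_k\to-\infty$ locally uniformly off $S$ and $V_ke^{v_k}\rightharpoonup c_N\sum_{p\in S}\delta_p$.*

*If each $v_k$ is constant on $\partial\Omega$, the alternatives hold in $\overline\Omega$, still with $S\subset\Omega$.*

Hence the solution set of (1) is compact for $\lambda\notin c_N\mathbb N$. For $\lambda<c_N$ the functional $J_\lambda(u)=\frac1N\int|\nabla u|^N-\lambda\log\int Ve^u$ has a minimizer. Let $\mathfrak B_m$ be the space of probability measures supported on at most $m$ points of $\overline\Omega$. If $\mathfrak B_m$ is not contractible, (1) is solvable for $mc_N<\lambda<(m+1)c_N$ ([EM]; see [AHWZ] for $C^1$ weights).

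The best later results are the following.

* Esposito [E] proved that every solution of $-\Delta_NU=e^U$ in $\mathbb R^N$ with $\int e^U<\infty$ is, up to translation and scaling,
$$U(y)=\log\frac{Na^{N-1}}{(1+|y|^q)^N},\qquad \int_{\mathbb R^N} e^U=c_N.$$
* Esposito and Lucia proved quantization without boundary conditions [EL1]. They also proved that in case (iii), $v_k$ differs from a rescaled $U$ by $O(1)$ near each $p\in S$ [EL2].
* Ahmedou, Tang and Wang [ATW] computed the Leray–Schauder degree of (1):
$$d(\lambda)=\binom{m-1-\chi(\Omega)}{m-1}\quad\text{for }(m-1)c_N<\lambda<mc_N. \tag{3}$$
They and [AHWZ] also treat singular weights. Both papers assume nonresonance, and [ATW] leaves the resonant degree open.
* For $\lambda=c_N$, Chen, Lu and Wang [CLW] gave a criterion for the existence of minimizers in terms of the $N$-harmonic radius.

### New results

The first result strengthens Theorem A(iii) and the estimate of [EL2].

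**Theorem 1.** *In case (iii) of Theorem A, fix $p\in S$ and $\beta\in(q/2,1)$. There are $r_0>0$, $x_k\to p$ and $\varepsilon_k\to0$ such that, for large $k$,*
$$\Big|v_k(x)-\log\frac{Na^{N-1}\varepsilon_k^q}{V_k(x_k)(\varepsilon_k^q+|x-x_k|^q)^N}\Big|\le C(\varepsilon_k+|x-x_k|)^\beta\quad\text{in }\overline B_{r_0}(x_k), \tag{4}$$
*and $\int_{B_{r_0}(x_k)}V_ke^{v_k}=c_N+O(\varepsilon_k)$. If moreover $V_k$ is bounded in $C^2$, then uniformly for $\varepsilon_k\le r\le r_0$,*
$$\int_{B_r(x_k)}V_ke^{v_k}+\frac rq\int_{\partial B_r(x_k)}V_ke^{v_k}=c_N+O\big(\varepsilon_k^qr^{2\beta-q}+(\varepsilon_k/r)^{2q}\big). \tag{5}$$

Let $\mathcal C_m$ be the set of $m$-tuples $\xi$ of distinct points of $\Omega$. We also write $\xi$ for the set of these points. Let $G_\xi$ be $N$-harmonic in $\Omega\setminus\xi$ and zero on $\partial\Omega$, with
$$G_\xi(x)=-a\log|x-\xi_i|+h_i+o(1)\quad\text{as }x\to\xi_i$$
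for some numbers $h_i=h_i(\xi)$. Put $\mathcal A(\eta)=|\eta|^{N-2}\eta$ and $T(\eta)=\mathcal A(\eta)\otimes\eta-\frac1N|\eta|^NI$. Define, for small $r$,
$$F_i(\xi)=\frac1{c_N}\int_{\partial B_r(\xi_i)}T(\nabla G_\xi)\nu,\qquad X(\xi)=\big(F_i(\xi)-\nabla\log V(\xi_i)\big)_{i=1}^m,$$
and
$$D(\xi)=\lim_{r\to0}\Big(\int_{\Omega\setminus\bigcup_iB_r(\xi_i)}Ve^{G_\xi}-\frac{\sigma}{q\,r^{q}}\sum_iV(\xi_i)e^{h_i}\Big).$$
Lemma 3 shows that these objects are well defined. Let $Z_m=Z_m(V)$ be the zero set of $X$ in $\mathcal C_m$.

**Theorem 2 (second-order quantization).** *Let $V_k$ be bounded in $C^2(\overline\Omega)$, with $V_k\to V$ in $C^1$. Let $u_k$ solve (1) with weight $V_k$ and bounded parameters $\lambda_k$, and suppose $\|u_k\|_\infty\to\infty$. Then $\rho_k=\lambda_k/\int V_ke^{u_k}\to0$. Along a subsequence there are $m\ge1$ and $\xi\in Z_m$ such that $u_k\to G_\xi$ in $C^1_{loc}(\overline\Omega\setminus\xi)$ and*
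$$\lambda_k=mc_N+\big(D(\xi)+o(1)\big)\rho_k .$$

We then say that $u_k$ *blows up at* $\xi$.

**Theorem 3 (converse).** *Let $B_1,\dots,B_m\Subset\Omega$ be balls with disjoint closures. Let $O\Subset\prod_iB_i$ be open, with $X\ne0$ on $\partial O$ and $\deg(X,O,0)\neq0$. Then (2) has a solution $u_\rho$ for every small $\rho$, and as $\rho\to0$ these solutions blow up, along subsequences, at points of $O$. Moreover, every $\xi\in Z_m$ occurs in Theorem 2 for suitable $V_k$.*

Call $V$ *$m$-regular* if $D\ne0$ on $Z_m$.

**Theorem 4 (resonance).**

*(a) $Z_m$ is compact. The $m$-regular weights are open and dense among positive $C^2$ functions.*

*(b) If $V$ is $m$-regular, the solution set of (1) at $\lambda=mc_N$ is compact, and*
$$d(mc_N)=\binom{m-1-\chi(\Omega)}{m-1}+\frac{(-1)^m}{m!}\deg\big(X,\{D<0\},0\big).$$
*In particular, for a residual set of weights the solution set is compact for every $\lambda\ge0$.*

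*(c) If $D>0$ on $Z_1$, then $J_{c_N}$ has a minimizer. Equation (1) is solvable at $\lambda=mc_N$ if $m\geq 2$, $D>0$ on $Z_m$ and $\mathfrak B_{m-1}$ is not contractible. It is also solvable there if $D<0$ on $Z_m$ and $\mathfrak B_m$ is not contractible.*

The degree of $X$ in (b) is taken on any relatively compact neighbourhood of its zeros in $\{D<0\}$. On thin domains the sign of $D$ can be determined.

**Theorem 5.** *Let $\delta$ be the inradius of $\Omega$. Suppose every boundary point has an exterior tangent ball of radius $\delta$, and $\delta|\nabla\log V|+\delta^2|\nabla^2\log V|\le1$. Then*
$$D\ge\int_\Omega V-C(N,m)\,\delta^N\max V\quad\text{on }Z_m .$$

**Corollary 6.** *Let $\Sigma\subset\mathbb R^N$ be a closed connected smooth submanifold of positive dimension. Let $V>0$ be $C^2$ near $\Sigma$, and let $\lambda_0>0$. On every sufficiently thin tubular neighbourhood of $\Sigma$, equation (1) is solvable for all $\lambda\in[0,\lambda_0]$, resonant values included.*

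We do not treat singular weights, or the resonant problem when $D$ vanishes somewhere on $Z_m$.

**Planar antecedents.** For $N=2$, sharp mass expansions are due to Chen and Lin [CL], and our $D$ is modelled on a quantity of Chang, Chen and Lin [CCL]. Multi-bubble solutions were constructed in [BP, DKM, EGP], and the resonant degree was computed in [ABL]. Those proofs rely on the linearity of $\Delta$. Here we use an approximate conservation law and a degree argument instead. Since $q<2$, the nonlocal term $D$ dominates the local term that leads the planar expansion.

## 2. Preliminaries

Let $Kf$ be the solution of $-\Delta_Nw=f$ in $\Omega$ with zero boundary values. We use freely the comparison principle and the $L^\infty$, Harnack and $C^{1,\alpha}$ estimates of Serrin, DiBenedetto, Tolksdorf and Lieberman (see [EM, Appendix]). We also use Schauder estimates for linear equations in divergence form.

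The Brezis–Merle theory for $\Delta_N$ [AP] gives $\|Kf\|_{L^N}\le C\|f\|_{L^1}^{1/(N-1)}$, and also:

**(BM)** If $-\Delta_Nw_k=W_ke^{w_k}$ in a domain, $0\le W_k\le C$ and $\int e^{w_k}\to0$, then $w_k\to-\infty$ locally uniformly.

Write $\mathcal A(\eta)-\mathcal A(\eta')=M(\eta,\eta')(\eta-\eta')$, where $M=\int_0^1\mathcal A'(\eta'+s(\eta-\eta'))\,ds$. The matrix $M$ is symmetric and locally Lipschitz. Its eigenvalues are comparable to $(|\eta|+|\eta'|)^{N-2}$.

A $C^1$ solution of $-\Delta_Nw=f$ minimizes $\int(\frac1N|\nabla w|^N-fw)$ for its own boundary values. Inner variations therefore give $\operatorname{div}T(\nabla w)=-f\nabla w$. For $f=We^w$ and $B=B_r(0)$ we get the Pohozaev identities
$$\int_Be^w\nabla W=\int_{\partial B}\big(T(\nabla w)\nu+We^w\nu\big), \tag{6}$$
$$\int_B(NW+x\cdot\nabla W)e^w=r\int_{\partial B}\big(\nu\cdot T(\nabla w)\nu+We^w\big). \tag{7}$$

A bar denotes the spherical mean. Suppose $r|\nabla w|\le C$ on $\partial B_r$ and $P=-r\bar w'(r)\ge0$. Put $\tau=\max_{\partial B_r}r|\nabla(w-\bar w)|$. Then
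$$-\int_{\partial B_r}\mathcal A(\nabla w)\cdot\nu=\sigma P^{N-1}+O(\tau^2),\qquad r\int_{\partial B_r}\nu\cdot T(\nabla w)\nu=\frac\sigma qP^N+O(\tau^2). \tag{8}$$
Indeed, in the Taylor expansions at $\nabla\bar w$ the linear terms are constant multiples of $\partial_r(w-\bar w)$, which has mean zero. We call the first quantity in (8) the *flux*.

**Lemma 1.** *Let $g\in C^1(B_d(x))$ satisfy $0\le-\Delta_Ng\le\Lambda d^{-N}$. Suppose that*
$$\int_{\{s<g<s+h\}}|\nabla g|^N\le\Lambda h \tag{9}$$
*for all $h>0$ and $s\ge\inf g+\Lambda$. Then $|\nabla g(x)|\le C(N,\Lambda)/d$.*

*Proof.* This is the classical oscillation argument for monotone functions. Take $d=1$ and $x=0$. Let $s_0$ and $s_1$ be the minimum and maximum of $g$ on $\overline B_{1/2}$. By comparison, for $\frac12<r<1$ we have $\min_{\partial B_r}g\le s_0$ and $\max_{\partial B_r}g\ge s_1-C$.

Suppose $h=s_1-C-s_0-\Lambda>0$. The truncation $\hat g$ of $g$ at the levels $s_0+\Lambda$ and $s_0+\Lambda+h$ has oscillation $h$ on each such sphere. Morrey's inequality in dimension $N-1$ gives $h^N\le C\int_{\partial B_r}|\nabla\hat g|^N$. Integrating in $r$ gives $h^N\le C\Lambda h$. So $s_1-s_0\le C$, and the $C^{1,\alpha}$ estimate concludes. ∎

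**Lemma 2.** *Let $g$ be $N$-harmonic in $B_1\setminus\{0\}$, with flux $c_N$ and $|\nabla g|\le\Lambda/|x|$. Then $H=g+a\log|x|$ satisfies*
$$|\nabla H|\le C(N,\Lambda),\qquad |\bar H(r)-H(0)|\le C(N,\Lambda)r^2.$$
*If the hypotheses hold in $\mathbb R^N\setminus\{0\}$, then $H$ is constant.*

The last assertion goes back to Kichenassamy and Véron [KV].

*Proof.* By conformal invariance we work on the cylinder $(-\infty,0)\times\mathbb S^{N-1}$, with $t=\log|x|$. The functions $g$ and $-at$ are $N$-harmonic and have the same flux. Hence, with $M=M(\nabla g,-ae_t)$,
$$\operatorname{div}(M\nabla H)=0,\qquad\int_{\mathbb S^{N-1}}M\nabla H\cdot e_t=0.$$
The matrix $M$ is uniformly elliptic, and uniformly Hölder for $t\le-1$. Put
$$j(t)=\int_{\mathbb S^{N-1}}H\,M\nabla H\cdot e_t=\int_{\mathbb S^{N-1}}(H-\bar H)\,M\nabla H\cdot e_t .$$
Then $j$ is bounded, and $j'=\int_{\mathbb S^{N-1}} M\nabla H\cdot\nabla H\ge c|j|$ by Poincaré's inequality. A negative value of $j$ would force $j\to-\infty$ as $t\to-\infty$. So $0\le j\le Ce^{ct}$.

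Schauder estimates give $|\nabla H(t,\cdot)|^2\le Cj(t+1)$ for $t\le-2$. Therefore
$$M=a^{N-2}\operatorname{diag}(N-1,1,\dots,1)+O(e^{ct/2}).$$
The first nonzero eigenvalue of $\mathbb S^{N-1}$ is $N-1$, so in $L^2(\mathbb S^{N-1})$
$$2(N-1)\|H-\bar H\|\,\|H_t\|\le(N-1)\|H_t\|^2+\|\nabla_{\mathbb S}H\|^2.$$
Thus $2j\le(1+Ce^{ct/2})j'$, and $j\le Ce^{2t}$. This gives $|\nabla H|\le Ce^t$ on the cylinder, which is the Euclidean gradient bound.

For small $r$, (8) now gives $(a-r\bar H')^{N-1}=a^{N-1}+O(r^2)$, so $\bar H'=O(r)$. For the last assertion, apply the gradient bound to $g(Lx)$ and let $L\to\infty$. ∎

**Lemma 3.**

*(a) $G_\xi$ exists, is unique and nonnegative, and has flux $c_N$ at each pole. It satisfies (9) with $\Lambda=mc_N$ for all $s\ge0$, and*
$$|\nabla G_\xi(x)|\le C(N,m)/\operatorname{dist}(x,\xi\cup\partial\Omega). \tag{10}$$

*(b) Suppose $0\le f_k\in L^\infty$, $f_k\to0$ locally uniformly in $\overline\Omega\setminus\xi$, and $f_k\rightharpoonup c_N\sum_i\delta_{\xi_i}$. Then $Kf_k\to G_\xi$ in $C^1_{loc}(\overline\Omega\setminus\xi)$.*

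*(c) $D$ is well defined and continuous in $(\xi,V)\in\mathcal C_m\times C^2$. Each $F_i$ is independent of $r$ and locally Lipschitz.*

*Proof.* For $f_k$ as in (b), the sequence $Kf_k\geq0$ is bounded in $L^N$. So a subsequence converges in $C^1_{loc}(\overline\Omega\setminus\xi)$ to an $N$-harmonic $G$ with flux $c_N$ at each pole. Testing with $\min\{(Kf_k-s)^+,h\}$ and using Fatou's lemma gives (9). Lemmas 1 and 2 give (10) and the expansion at the poles.

If $G'$ is another function as in the definition of $G_\xi$, comparison gives $G\le(1+\tau)G'$ for all $\tau>0$, and vice versa. This proves (a) and (b). The same compactness argument shows that $G_\xi$ depends continuously on $\xi$ in $C^1_{loc}$. By Lemma 2, $h_i$ is continuous too.

Lemma 2 and Taylor's formula give
$$\int_{\partial B_r(\xi_i)}Ve^{G_\xi}=\sigma V(\xi_i)e^{h_i}r^{-1-q}\big(1+O(r^2)\big). \tag{11}$$
Since $q<2$, the limit defining $D$ exists, and
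$$D(\xi)=\int_{\Omega\setminus\bigcup_iB_r(\xi_i)}Ve^{G_\xi}-\frac rq\sum_i\int_{\partial B_r(\xi_i)}Ve^{G_\xi}+O(r^{2-q}). \tag{12}$$
The error is locally uniform in $(\xi,V)$, so $D$ is continuous.

$F_i$ is independent of $r$ because $\operatorname{div}T(\nabla G_\xi)=0$. Let $\tau=|\xi'-\xi|$ be small. Take cutoffs $\kappa_i\in C_c^\infty(\Omega)$ with disjoint supports, equal to $1$ near $\xi_i$. Put
$$\tilde G(x)=G_{\xi'}\Big(x+\sum_i\kappa_i(x)(\xi_i'-\xi_i)\Big).$$
Off $\xi$ we have $\operatorname{div}(\mathcal A(\nabla\tilde G)+\mathcal E)=0$, where $|\mathcal E|\le C\tau|\nabla\tilde G|^{N-1}$ and $\mathcal E=0$ near the poles.

By Lemma 2, $z=\tilde G-G_\xi$ is Lipschitz, and it vanishes on $\partial\Omega$. Test the difference of the two equations with $z$. The boundary terms on $\partial B_r(\xi_i)$ are $O(r)$. With $\omega=|\nabla\tilde G|+|\nabla G_\xi|$, Cauchy–Schwarz gives
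$$\int_\Omega\omega^{N-2}|\nabla z|^2\le C\tau^2.$$
Finally, $|T(\nabla\tilde G)-T(\nabla G_\xi)|\le C\omega^{N-1}|\nabla z|$. Averaging the definition of $F_i$ over a fixed annulus where $\kappa_i=1$ gives $|F_i(\xi')-F_i(\xi)|\le C\tau$. ∎

Put $U_0=N+y\cdot\nabla U$ and $U_j=\partial_jU$. The next lemma is a variant of Takahashi's nondegeneracy theorem [T], which concerns bounded solutions.

**Lemma 4.** *Let $-\operatorname{div}(\mathcal A'(\nabla U)\nabla\varphi)=e^U\varphi$ in $\mathbb R^N\setminus\{0\}$, with $|\varphi|\le C(1+|y|)^\beta$ and $0<\beta<1$. Then $\varphi\in\operatorname{span}\{U_0,\dots,U_N\}$.*

*Proof.* Let $t=\log|y|$ and $P=-\partial_tU=ae^{qt}/(1+e^{qt})$. The coefficient $f(t)$ of a spherical harmonic of degree $l$ in $\varphi$ solves
$$(N-1)(P^{N-2}f')'+(P^{N-1})'f=l(l+N-2)P^{N-2}f.$$
After division by $P^{N-2}$ the coefficients are bounded, so $|f|+|f'|\le C(1+e^{\beta t})$.

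For $l=0,1$ the equation has the solutions $f_0=N-P$ and $f_1=e^{-t}P>0$. The Wronskian $P^{N-2}(f'f_l-ff_l')$ is constant and tends to $0$ at $-\infty$. So $f$ is a multiple of $f_l$.

For $l\ge2$, the function $\mathcal W=P^{N-2}(f'f_1-ff_1')$ tends to $0$ at $\pm\infty$, and
$$(N-1)\mathcal W'=\big(l(l+N-2)-(N-1)\big)P^{N-2}ff_1.$$
On a maximal interval where $f>0$, $\mathcal W$ would increase strictly from a value $\ge0$ to a value $\le0$. This is impossible. The same applies to $-f$, so $f=0$. ∎

## 3. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**Step 1: choice of parameters.** Fix $r_1$ so that $\overline B_{4r_1}(p)\subset\Omega$ contains no other point of $S$. Put
$$w_k(y)=v_k(x_k+\varepsilon_ky)+N\log\varepsilon_k+\log V_k(x_k),\qquad W_k(y)=\frac{V_k(x_k+\varepsilon_ky)}{V_k(x_k)}.$$
Then $-\Delta_Nw_k=W_ke^{w_k}$ and $|W_k-1|\le C\varepsilon_k|y|$.

First take for $x_k$ a maximum point of $v_k$ in that ball, and choose $\varepsilon_k$ so that $w_k(0)=U(0)$. By [E], $w_k\to U$ in $C^1_{loc}$. We now adjust the parameters so that this convergence persists and
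$$\int_{1<|y|<2}(w_k-U)U_j=0,\qquad j=0,\dots,N. \tag{13}$$
Replace $(x_k,\varepsilon_k)$ by $(x_k+\varepsilon_k\eta,\mu\varepsilon_k)$. As functions of $(\eta,\mu)$ near $(0,1)$, the integrals in (13) converge uniformly to a $C^1$ map that vanishes at $(0,1)$. Its Jacobian there is the invertible Gram matrix of the $U_j$. Brouwer degree gives zeros $(\eta_k,\mu_k)\to(0,1)$, as required.

**Step 2: the neck.** The local mass tends to $c_N=\int e^U$. So the mass in $\{L<|y|<3r_1/\varepsilon_k\}$ tends to $0$ as $k\to\infty$ and then $L\to\infty$. Applying (BM) on rescaled annuli gives
$$\max_{|y|=R_k}|y|^Ne^{w_k}\to0\quad\text{whenever } R_k\to\infty,\ R_k\le2r_1/\varepsilon_k. \tag{14}$$
In particular $|y|^Ne^{w_k}\le C$ for $|y|\le 2r_1/\varepsilon_k$.

Testing with truncations shows that $v_k$ satisfies (9) for $s\ge\max_{\partial\Omega}v_k$. Also $v_k\ge\max_{\partial\Omega}v_k-C_0$ in $\Omega$. Lemma 1 in the balls $B_{|y|/2}(y)$ gives
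$$|y||\nabla w_k|\le C\quad\text{for }|y|\le r_1/\varepsilon_k. \tag{15}$$

If $R_k\to\infty$ and $\varepsilon_kR_k\to0$, every limit of $w_k(R_ky)-w_k(R_ke_1)$ is $N$-harmonic in $\mathbb R^N\setminus\{0\}$ with flux $c_N$. By Lemma 2,
$$R_k\nabla w_k(R_ky)\to-ay/|y|^2 \tag{16}$$
locally uniformly in $\mathbb R^N\setminus\{0\}$, with local $C^\alpha$ bounds.

**Step 3: the rate.** We use a weighted-norm contradiction argument, in the spirit of Chen and Lin. Let $z_k=w_k-U$ and
$$\Lambda_k=\max_{|y|\le1}|z_k|+\max_{1\le|y|\le r_1/\varepsilon_k}|y|^{1-\beta}|\nabla z_k|.$$
By (15) and local convergence, $\Lambda_k\to0$. Also $|z_k|\le C\Lambda_k(1+|y|)^\beta$. So (4) follows from the claim
$$\Lambda_k\le C\varepsilon_k^\beta. \tag{17}$$

Suppose instead that $\varepsilon_k^\beta/\Lambda_k\to0$ along a subsequence. Then $\varphi_k=z_k/\Lambda_k$ solves
$$-\operatorname{div}\big(M(\nabla w_k,\nabla U)\nabla\varphi_k\big)=c_k\varphi_k+g_k, \tag{18}$$
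where $0\le c_k\le e^U+e^{w_k}$ and $|g_k|=|W_k-1|e^{w_k}/\Lambda_k\le o(1)|y|^\beta e^{w_k}$. By Schauder estimates, a subsequence converges in $C^1_{loc}(\mathbb R^N\setminus\{0\})$ to a function as in Lemma 4. By (13), the limit is $0$.

Equation (18) degenerates at the origin, so there we use comparison. In $B_1$ we have $W_ke^{w_k}=(1+O(\Lambda_k))e^U$. Comparing $w_k$ in $B_\tau$ with $(1\pm C\Lambda_k)U+\text{const}$ gives
$$\max_{\overline B_\tau}|\varphi_k|\le\max_{\partial B_\tau}|\varphi_k|+C\tau^q,\qquad0<\tau<1.$$
Hence $\max_{\overline B_1}|\varphi_k|\to0$.

So there are points $y_k$ with $R_k=|y_k|\to\infty$ and $R_k^{1-\beta}|\nabla\varphi_k(y_k)|\ge\frac12$. By (15), $R_k^\beta\Lambda_k\le C$, and thus $\varepsilon_kR_k\to0$.

Put $\psi_k(y)=R_k^{-\beta}\varphi_k(R_ky)$. By (14), (16), (18) and Schauder estimates, a subsequence converges in $C^1_{loc}(\mathbb R^N\setminus\{0\})$ to some $\psi\not\equiv0$ with
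$$(N-1)\psi_{tt}+\Delta_{\mathbb S}\psi=0,\qquad|\psi|\le Ce^{\beta t}\quad\text{on }\mathbb R\times\mathbb S^{N-1}.$$
The modes of this equation are $1$, $t$ and $e^{\pm\mu_lt}$, where $\mu_l^2=l(l+N-2)/(N-1)\ge1$ for $l\geq1$. Since $0<\beta<1$, the bound forces $\psi=0$. This contradiction proves (17).

**Step 4: an approximate conservation law.** Drop the index $k$. For $0\le t\le\log(r_0/\varepsilon)$, with means taken over $|y|=e^t$, define $P,Q,A$ by
$$P=-\partial_t\bar w,\qquad\sigma Q^{N-1}=\int_{|y|<e^t}We^w,\qquad A=e^{\bar w+Nt}.$$
For small $r_0$, (17) shows that $P$ and $Q$ lie between positive constants and that $A\le Ce^{-qt}$. Moreover, $w-\bar w$ and $|y|\nabla(w-\bar w)$ are $O((\varepsilon e^t)^\beta)$.

Put $\theta=(\varepsilon e^t)^\gamma$, where $\gamma=1$ in general and $\gamma=2\beta$ if $V_k$ is bounded in $C^2$. In the latter case the mean of $W-1$ is $O(\varepsilon^2e^{2t})$. In both cases the mean of $We^{w-\bar w}$ is $1+O(\theta)$, and (8) gives $Q=P+O(\theta)$. Hence
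$$(Q^{N-1})'=A(1+O(\theta)),\qquad A'=A(N-Q+O(\theta)).$$
Define
$$E=NQ^{N-1}-\tfrac1qQ^N-A=\tfrac1qQ^{N-1}(a-Q)-A.$$
Then
$$E'=(N-Q)(Q^{N-1})'-A'=O(\theta A)=O(\varepsilon^\gamma e^{(\gamma-q)t}).$$

By (7) and (8) on $B_1$,
$$\sigma E(0)=-\int_{B_1}(y\cdot\nabla W)e^w+O(\varepsilon^\gamma).$$
The integral is $O(\varepsilon)$. In the $C^2$ case it is $O(\varepsilon^{1+\beta})$, because $\nabla W=\nabla W(0)+O(\varepsilon^2)$ and $\int_{B_1}ye^U=0$. So $E(0)=O(\varepsilon^\gamma)$.

Write $r=\varepsilon e^t$ and recall that $1<q<2\beta$. Integration gives $|E|\le C\varepsilon$ in general, and $|E|\le C\varepsilon^qr^{2\beta-q}$ in the $C^2$ case. Finally, $Q^{N-1}(a-Q)=q(A+E)$ implies
$$\sigma Q^{N-1}=c_N-\frac\sigma q(A+E)+O\big((A+|E|)^2\big).$$
At $r=r_0$ this equals $c_N+O(\varepsilon)$. Since $r\int_{\partial B_r(x_k)}V_ke^{v_k}=\sigma A(1+O(\theta))$ and $A\le C(\varepsilon/r)^q$, it also gives (5). ∎

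We record a consequence of (4). If $v_k=u_k+\log\rho_k$ and $u_k$ is bounded on $\partial B_{r_0}(x_k)$, then
$$C^{-1}\rho_k\le\varepsilon_k^q\le C\rho_k,\qquad\max_{\overline B_{r_0}(x_k)}u_k=N\log(1/\rho_k)+O(1). \tag{19}$$

### Proof of Theorem 2

Let $v_k=u_k+\log\rho_k$. No subsequence of $v_k$ is bounded above, since $u_k$ would then be bounded along it. So Theorem A(iii) holds in $\overline\Omega$, with $S=\xi$ for some $\xi\in\mathcal C_m$. The boundary values show that $\rho_k\to0$. Lemma 3 gives $u_k\to G_\xi$. Passing to the limit in (6) on $B_r(\xi_i)$ gives $\nabla\log V(\xi_i)=F_i(\xi)$, so $\xi\in Z_m$.

Fix a small $r$, and sum (5) over the balls $B_r(x_{k,i})$ around the $m$ blow-up points. By (19),
$$\frac{\lambda_k-mc_N}{\rho_k}=\int_{\Omega\setminus\bigcup_iB_r(x_{k,i})}V_ke^{u_k}-\frac rq\sum_i\int_{\partial B_r(x_{k,i})}V_ke^{u_k}+O\big(r^{2\beta-q}+\rho_kr^{-2q}\big).$$
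Let $k\to\infty$, then $r\to0$, and use (12). ∎

## 4. The local degree and Theorem 3

We compute degrees in the space $C_0(\overline\Omega)$ of continuous functions vanishing on $\partial\Omega$. The map $K$ is compact from $L^2$ into both $C_0(\overline\Omega)$ and $W_0^{1,N}$ (see [ATW, §2.1]). By commutativity of the fixed point index, $d(\lambda)$ is the same in both spaces.

Let $B_i$ and $O$ be as in Theorem 3, but allow $\deg(X,O,0)=0$. Choose concentric balls $B_i''\Subset B_i'\Subset B_i$ with $\overline O\subset O_0:=\prod_iB_i''$. Choose cutoffs $\kappa_i\in C_c^\infty(\Omega)$ with disjoint supports, equal to $1$ on $B_i$.

We introduce multipliers $b\in(\mathbb R^N)^m$ that free the positions of the bubbles, and a parameter $s\in[0,1]$ that decouples the balls. Put
$$f_s(u,b)=\rho V^s\exp\Big(u+\sum_i\kappa_i\,b_i\cdot x\Big),\qquad\xi_i(u)=\frac{\int_{B_i}xe^u}{\int_{B_i}e^u}.$$
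Let $K_sf$ equal $sKf$ outside $\bigcup_iB_i$. In each $B_i$ let it solve $-\Delta_Nw=f$ with boundary values $sKf$. Then $(s,f)\mapsto K_sf$ is continuous and compact, $K_1=K$, and $0\le K_sf\le Kf$ for $f\ge0$.

For open $O'\subset O_0$, let $\mathcal O(O')$ be the bounded open set of pairs $(u,b)$ with $\xi(u)\in O'$ and
$$\begin{gathered}\Big|\int_{B_i}f_s(u,b)-c_N\Big|<\frac{c_N}2\ \text{ for all } i,\qquad u<L_1\text{ on }\overline\Omega\setminus\bigcup_iB_i',\\ |b|<L_2,\qquad\|u\|_\infty<(N+1)\log(1/\rho).\end{gathered} \tag{20}$$
Here $L_1=1+\sup\{G_\xi(x):\xi\in\overline O_0,\ x\notin\bigcup_iB_i'\}$, and $L_2$ is chosen in the next lemma. Let $X^0_i(\xi)$ be the value at $\xi_i$ of the field $F$ for the domain $B_i$ with a single pole.

**Lemma 5.** *For a suitable $L_2$ the following holds. Let $\rho_k\to0$, $s_k\in[0,1]$ and $u_k=K_{s_k}f_{s_k}(u_k,b_k)$. Suppose $\xi(u_k)\to\xi\in\overline O_0$ and (20) holds with non-strict inequalities. Then $f_{s_k}(u_k,b_k)\rightharpoonup c_N\sum_i\delta_{\xi_i}$, and (20) holds strictly for large $k$. Moreover, $b_k\to X(\xi)$ if $s_k\equiv1$, and $b_k\to X^0(\xi)$ if $s_k\equiv0$.*

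*Proof.* Write $f_k=f_{s_k}(u_k,b_k)$. It tends to $0$ uniformly outside $\bigcup_iB_i'$. Theorem A applies to $u_k+\log\rho_k$ in $B_i$, because $0\le u_k\le L_1$ on $\partial B_i$. The mass condition forces exactly one blow-up point there, and it must be $\xi_i$.

By Lemma 3, $0\le u_k\le Kf_k\to G_\xi$ away from $\xi$. Together with (19), this makes the first, second and fourth inequalities in (20) strict.

On a fixed sphere $\Gamma_i$ between $\partial B_i'$ and $\partial B_i$ we have $|\nabla u_k|\le C$ for large $k$, with $C$ independent of $L_2$. By (6),
$$c_N\big(b_{k,i}+s_k\nabla\log V(\xi_i)\big)=\int_{\Gamma_i}T(\nabla u_k)\nu+o(1).$$
So $\limsup|b_k|$ has a bound independent of $L_2$, and we take $L_2$ larger than this bound. The same identity, with Lemma 3 applied in $\Omega$ or in $B_i$, gives the two limits of $b_k$. ∎

Let $\mathcal U_\rho(O)=\{u:(u,0)\in\mathcal O(O)\}$, taken at $s=1$. By (19), solutions of (2) that blow up at a point of $O$ eventually lie in $\mathcal U_\rho(O)$.

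**Proposition 6.** *For small $\rho$, (2) has no solution on $\partial\mathcal U_\rho(O)$, and*
$$\deg\big(u-K(\rho Ve^u),\,\mathcal U_\rho(O),\,0\big)=(-1)^m\deg(X,O,0).$$

*Proof.* Fix a small $\rho$. For open $O'\subset O_0$ and continuous $Y:\overline{O'}\to\mathbb R^{Nm}$ without zeros on $\partial O'$, put
$$d^*(Y,O')=\deg\Big(\big(u-K_sf_s(u,b),\,Y(\xi(u))\big),\,\mathcal O(O'),\,0\Big).$$
By Lemma 5 this is defined and independent of $s$. It is additive in $O'$ and invariant under admissible homotopies of $Y$.

The uniqueness proof for the Brouwer degree [De, §1] uses only these two properties to reduce to the maps $\mathrm{id}-p$. Hence
$$d^*(Y,O')=\iota\deg(Y,O',0),$$
where $\iota=d^*(\mathrm{id}-p,O_0)$ does not depend on $p\in O_0$.

At $s=1$, Lemma 5 shows that $b-X(\xi(u))$ is uniformly small on the zeros of the first component. So on $\mathcal O(O)$ the second component $X(\xi(u))$ can be deformed linearly to $b$. Therefore the degree in the statement is defined and equals $\iota\deg(X,O,0)$. It remains to show that $\iota=(-1)^m$, which we do at $s=0$.

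In the unit ball, the function with one pole $p$ is $G=-a\log|\Theta|$, where $\Theta$ is a Möbius automorphism with $\Theta(p)=0$. On the unit sphere $|\nabla G|=a(1-|p|^2)/|x-p|^2$. Hence
$$F(p)\cdot p=\frac1{qc_N}\int_{\mathbb S^{N-1}}|\nabla G|^N\,x\cdot p>0\quad\text{for }p\ne0.$$
So $X^0$ vanishes only at the centres, and $\deg(X^0,O_0,0)=1$.

Deform $X^0(\xi(u))$ to $b$ as before, and use the reduction and product properties of the degree. This gives $\iota=\prod_i\iota_i$. Here $\iota_i$ is the degree of the problem
$$-\Delta_Nu=\rho e^u\ \text{ in }B_i,\qquad u=0\ \text{ on }\partial B_i \tag{21}$$
on the set $\mathcal U^i\subset C_0(\overline B_i)$ defined by $\xi_i(u)\in B_i''$ and the conditions (20) on $B_i$.

For a solution of (21) with mass $\lambda$, identity (7) and Jensen's inequality give $N\lambda\ge\frac\sigma q(\lambda/\sigma)^q$. That is, $\lambda\le c_N$. So there are no solutions for large $\rho$, and by Theorem 2 the solutions are bounded when $\rho$ stays away from $0$. The total degree of (21) is therefore $0$ for every $\rho>0$.

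For small $\rho$, the degree on $\{\|u\|_\infty<1\}$ is $1$, and this set is disjoint from $\mathcal U^i$. As $\rho\to0$, all other solutions blow up at a single point, which is the centre by Theorem 2. By comparison their limit is at most $G_\xi$, where $\xi$ is the tuple of centres. With (19), this shows that they lie in $\mathcal U^i$. Hence $\iota_i=-1$. ∎

**Proof of Theorem 3.** The first assertion follows from Proposition 6, Lemma 5 and Theorem 2.

Let $\xi\in Z_m$, and let $\tau$ exceed the Lipschitz constant of $X$ near $\xi$. With a cutoff $\kappa$ equal to $1$ near $0$, put
$$V_k=V\exp\Big(-\tau\sum_i\kappa\big(k(x-\xi_i)\big)|x-\xi_i|^2\Big).$$
Then $V_k$ is bounded in $C^2$ and tends to $V$ in $C^1$. Near $\xi$ its vector field is $X(\xi')+2\tau(\xi'-\xi)$, which has an isolated zero of index $1$ at $\xi$. So for each large $k$ there are solutions with weight $V_k$ blowing up at $\xi$. Take a diagonal sequence. ∎

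## 5. Proof of Theorem 4

**(a)** Let $V^n\to V$ in $C^2$ and $\xi^n\in Z_m(V^n)$. By Theorem 3 there are solutions whose weights are within $1/n$ of $V^n$ in $C^1$, and whose right-hand sides are within $1/n$ of $c_N\sum_i\delta_{\xi_i^n}$ in a metric for weak convergence.

By Theorem A, any limit measure has only interior atoms, each of mass exactly $c_N$. So the points $\xi^n_i$ neither collide nor approach $\partial\Omega$, and a subsequence of $\xi^n$ converges to a point of $Z_m(V)$. This proves that $Z_m$ is compact. With the continuity of $D$, it also proves openness.

For density, let $\mathcal P$ be the space of polynomials of degree at most $2m-1$. The linear map $L_\xi\psi=(\nabla\psi(\xi_i))_i$ is onto $\mathbb R^{Nm}$ for every $\xi\in\mathcal C_m$. Since $X$ is locally Lipschitz,
$$\{(\xi,\psi)\in\mathcal C_m\times\mathcal P:X(\xi)=L_\xi\psi\}$$
is a Lipschitz manifold of dimension $\dim\mathcal P$. The fibre of its projection to $\mathcal P$ over $\psi$ is $Z_m(Ve^\psi)$. By the area formula this fibre is locally finite for almost every $\psi$, hence finite. So after a small perturbation $Z_m$ is finite.

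Now add $\tau\phi$ to $V$, where $0\le\phi\in C_c^\infty(\Omega)$ is nonzero and vanishes near all points of all configurations in $Z_m$. By the first part of the proof, $Z_m$ is unchanged for small $\tau>0$. On it, $D$ increases by $\tau\int\phi e^{G_\xi}>0$. Hence $m$-regular weights with finite $Z_m$ are dense.

**(b)** By Theorem 2, the solutions at $\lambda=mc_N$ are bounded, uniformly for weights $C^2$-close to $V$. With (a), this shows that both sides of the formula are locally constant in $V$. So we may assume that $Z_m$ is finite.

Choose representatives $\xi^1,\dots,\xi^n$ of the permutation orbits in $Z_m\cap\{D<0\}$. Choose small isolating neighbourhoods $O^j$ of them, and write $\mathcal U^j_\rho=\mathcal U_\rho(O^j)$. Let $\mathcal B\subset C_0(\overline\Omega)$ be an open ball containing all solutions for $\lambda=mc_N$.

By Lemma 5 and Theorem 2, we can fix $\rho_2$ such that for $\rho\le\rho_2$ Proposition 6 applies, and every solution of (2) in $\mathcal U_\rho^j$ has the following two properties. It lies outside $\mathcal B$ and outside the other sets $\mathcal U^{l}_\rho$. It satisfies
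$$\tfrac32\rho D(\xi^j)\le\rho\int_\Omega Ve^u-mc_N\le\tfrac12\rho D(\xi^j). \tag{22}$$

Take $\lambda<mc_N$ close to $mc_N$. The degree of (1) on $\mathcal B$ is then $d(mc_N)$. By Theorem 2, every solution outside $\mathcal B$ has $\rho<\rho_2$ and lies in some $\mathcal U^j_\rho$.

These solutions correspond to zeros of
$$\Psi(u,\rho)=\Big(u-K(\rho Ve^u),\ \rho-\frac{\lambda}{\int Ve^u}\Big).$$
The local degrees agree. Indeed, deforming $\rho$ linearly to $\lambda/\int Ve^u$ in the first component does not move the zeros, and makes the map triangular.

By (22), on solutions of (2) in $\mathcal U^j_\rho$ the second component of $\Psi$ is negative at $\rho=\rho_2$. It is positive for $\rho\le\rho_1$, if $\rho_1=\rho_1(\lambda)$ is small. So on $\{\rho_1<\rho<\rho_2,\ u\in\mathcal U^j_\rho\}$ it can be deformed linearly to $\rho_*-\rho$, where $\rho_1<\rho_*<\rho_2$. By Proposition 6, the degree of $\Psi$ on this set is $-(-1)^m\deg(X,O^j,0)$. Hence
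$$d(\lambda)=d(mc_N)-(-1)^m\sum_j\deg(X,O^j,0).$$
The field $X$ is equivariant under permutations, so the sum equals $\deg(X,\{D<0\},0)/m!$. Now apply (3). The last assertion of (b) follows by intersecting the open dense sets from (a) over $m$.

**(c)** If $D>0$ on $Z_m$, Theorem 2 shows that solutions with $\lambda_k\uparrow mc_N$ are bounded. So a subsequence converges in $C^1(\overline\Omega)$ to a solution at $mc_N$. Such sequences exist by the nonresonant results quoted in Section 1. For $m=1$, a limit of minimizers is a minimizer. If $D<0$ on $Z_m$, use $\lambda_k\downarrow mc_N$. ∎

## 6. Thin domains

**Proof of Theorem 5.** Let $\xi\in Z_m$ and $d_i=\operatorname{dist}(\xi_i,\partial\Omega)\le\delta$. All constants below depend only on $N$ and $m$. We first claim that, for some $c\in(0,1]$,
$$|\xi_i-\xi_j|\ge c\,d_i\quad\text{for }i\ne j. \tag{23}$$

Otherwise there is a sequence of data $(\Omega,V,\xi)$ with $\min_{i\ne j}|\xi_i-\xi_j|/d_i\to0$. We may assume that the minimum is attained at $(1,2)$. Put $\ell=|\xi_1-\xi_2|$.

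By (10), after subtracting constants, a subsequence of $G_\xi(\xi_1+\ell y)$ converges in $C^1_{loc}$ to a function $g$ that is $N$-harmonic in $\mathbb R^N\setminus\{y_1,\dots,y_n\}$. Here $n\ge2$, and no two poles merge, by minimality. The function $g$ has flux $c_N$ at each $y_i$, and $|\nabla g|\le C/\min_i|y-y_i|$. Since $X(\xi)=0$ and $\ell/\delta\to0$,
$$\int_{\partial B_r(y_i)}T(\nabla g)\nu=\lim c_N\,\ell\,\nabla\log V(\xi_i)=0.$$

The field $T(\nabla g)y$ is divergence free, because $T$ is trace free. By Lemma 2 and the last identity, $\int_{\partial B_r(y_i)}\nu\cdot T(\nabla g)y\to\sigma a^N/q$ as $r\to0$. Next apply Lemma 2 to $-n^{-1/(N-1)}g(R_0y/|y|^2)$, with $R_0$ large. It shows that the same integral over $\partial B_R(0)$ tends to $n^q\sigma a^N/q$ as $R\to\infty$. Thus $n^q=n$, which is impossible. This proves (23).

Put $r_i=cd_i/2$. The balls $B_{r_i}(\xi_i)$ are disjoint. Let $s=\min_{\partial B_{r_i}(\xi_i)}G_\xi$, and extend $\min\{G_\xi,s\}$ by zero outside $\Omega$. This function equals $s$ on $B_{r_i}(\xi_i)$ and vanishes on a ball of radius $d_i/2$ inside $B_{2d_i}(\xi_i)$. By (9), its $N$-energy is at most $mc_Ns$. Poincaré's inequality gives $s^N\le Cs$, so $s\le C$.

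Lemma 2, rescaled to $B_{r_i}(\xi_i)$, now gives $e^{h_i}\le Cr_i^a$. With the hypothesis on $V$, it also shows that (11) holds for $r\le r_i$ with relative error $O(r^2/r_i^2)$. So the contribution of this ball to $D$, including its counterterm, is
$$O\big(V(\xi_i)r_i^{a-q}\big)=O(\delta^N\max V).$$
Outside the balls $e^{G_\xi}\ge1$, and the balls have total volume $O(\delta^N)$. The estimate follows. ∎

**Proof of Corollary 6.** For small $\delta$, the $\delta$-neighbourhood $\Omega$ of $\Sigma$ satisfies the hypotheses of Theorem 5, and $|\Omega|/\delta^N\to\infty$. So $D>0$ on $Z_m$ for all $m\le\lambda_0/c_N$, once $\delta$ is small.

The set $\overline\Omega$ is homotopy equivalent to the closed manifold $\Sigma$, so no $\mathfrak B_m$ is contractible [EM, end of §3]. The nonresonant values are covered by the existence results quoted in Section 1, and the resonant values by Theorem 4(c). ∎

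## References

* [ABL] M. Ahmedou, M. Ben Ayed, M. Lucia, *On a resonant mean field type equation: a "critical point at infinity" approach*, Discrete Contin. Dyn. Syst. 37 (2017).
* [AHWZ] M. Ahmedou, Z. Hu, H. Wang, L. Zhang, *Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents*, arXiv:2611.38869.
* [AP] J. A. Aguilar Crespo, I. Peral Alonso, *Blow-up behavior for solutions of $-\Delta_Nu=V(x)e^u$ in bounded domains in $\mathbb R^N$*, Nonlinear Anal. 29 (1997).
* [ATW] M. Ahmedou, Z. Tang, H. Wang, *Topological degree for singular $N$-mean field equations*, arXiv:2610.20281.
* [BP] S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. 6 (1998).
* [CCL] S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, *Extremal functions for a mean field equation in two dimension*, in Lectures on Partial Differential Equations, International Press, 2003.
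* [CL] C.-C. Chen, C.-S. Lin, *Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces*, Comm. Pure Appl. Math. 55 (2002).
* [CLW] L. Chen, G. Lu, B. Wang, *Quantization property of $n$-Laplacian mean field equation and sharp Moser–Onofri inequality*, arXiv:2406.00743.
* [De] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
* [DKM] M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. 24 (2005).
* [E] P. Esposito, *A classification result for the quasi-linear Liouville equation*, Ann. Inst. H. Poincaré C 35 (2018).
* [EGP] P. Esposito, M. Grossi, A. Pistoia, *On the existence of blowing-up solutions for a mean field equation*, Ann. Inst. H. Poincaré C 22 (2005).
* [EL1] P. Esposito, M. Lucia, *Harnack inequalities and quantization properties for the $n$-Liouville equation*, arXiv:2111.11781.
* [EL2] P. Esposito, M. Lucia, *Blow-up profile decomposition and optimal Harnack inequalities for the $n$-Liouville equation*, arXiv:2611.18941.
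* [EM] P. Esposito, F. Morlando, *On a quasilinear mean field equation with an exponential nonlinearity*, J. Math. Pures Appl. 104 (2015); arXiv:1410.6779.
* [KV] S. Kichenassamy, L. Véron, *Singular solutions of the $p$-Laplace equation*, Math. Ann. 275 (1986).
* [T] F. Takahashi, *Nondegeneracy of the entire solution for the $N$-Laplace Liouville equation*, arXiv:2210.16757.
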